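\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\PROOF}{\noindent{\em Proof}\,: }
\newcommand{\QED}{\hfill$\diamond$\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{Geodesic flows with large entropy and few geodesics between typical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n_T(p,q)$ count the geodesic segments of length at most $T$ from $p$ to $q$ in a closed $C^\infty$ Riemannian manifold. By a theorem of Ma\~n\'e, its average grows at the rate $h_{top}$, the topological entropy of the geodesic flow. Burns and Paternain found metrics on $S^2$ for which a positive measure set of pairs has a smaller rate.

We show that every closed manifold of dimension at least four carries, for each $\ep>0$, a metric with $h_{top}>0$ and
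\[\limsup_{T\to\infty}\frac1T\log n_T(p,q)\le\ep\,h_{top}\quad\hbox{for almost every }(p,q).\]
On $S^2$ we construct metrics with $h_{top}>0$, arbitrarily $C^\infty$ close to the round one, such that $|n_T(p,q)-T/\pi|\le1$ for all $p$ outside an arbitrarily thin band and all $q\ne\pm p$.
\end{abstract}

\section{\em Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n$, and all metrics are $C^\infty$. We write $\phi_t$ for the geodesic flow on the unit tangent bundle, $h_{top}$ for its topological entropy, and $S_p$ for the unit sphere in $T_pM$. The number of geodesic segments from $p$ to $q$ of length at most $T$ is $n_T(p,q)$. Put
\[
\sigma(p,q)=\limsup_{T\to\infty}\frac1T\log n_T(p,q),\qquad
\sigma_p=\limsup_{T\to\infty}\frac1T\log\int_Mn_T(p,q)\,dq .
\]
Ma\~n\'e \cite{M} proved that
\begin{equation}
\lim_{T\to\infty}\frac1T\log\int_{M\times M}n_T(p,q)\,dp\,dq=h_{top}.\label{mane}
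\end{equation}
For every $p$ one also has
\begin{equation}
\sigma(p,q)\le\sigma_p\le h_{top}\quad\hbox{for a.e. }q,\label{BC}
\end{equation}
by the Borel--Cantelli lemma and Yomdin's theorem; see \cite[Proposition 2.2]{BP}.

Ma\~n\'e asked whether $\frac1T\log n_T(p,q)\to h_{top}$ for almost every pair. Burns and Paternain \cite{BP} showed that this fails for an open set of metrics on $S^2$. Their surfaces contain a long cylinder and a negatively curved neck, and $\sigma_p<h_{top}$ for $p$ near the two poles. They also gave a metric on $S^2$ with $h_{top}>0$ and a point $p$ for which $\int n_T(p,q)\,dq$ grows linearly. In the other direction, they proved \cite[Theorem 2.3]{BP} that
\begin{equation}
\hbox{if $n=2$, then $\sigma_p=h_{top}$ for all $p$ in some non-empty open set.}\label{surf}
\end{equation}
These results leave room for two weaker versions of Ma\~n\'e's question.\medskip

\noindent{\bf Question A.} {\em Is $h_{top}$ the essential supremum of $\sigma(p,q)$? Is it at least bounded by a multiple of this supremum, with a constant depending only on $M$?}\medskip

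\noindent{\bf Question B.} {\em Does $h_{top}>0$ imply that $\sigma(p,q)>0$ for a.e. $(p,q)$?}\medskip

We answer both negatively. Our main result, Theorem \ref{main}, says that for {\bf every} $M$ with $n\ge4$ and every $\ep>0$ there is a metric with $h_{top}>0$ and
\begin{equation}
\sigma_p\le\ep\,h_{top}\ \hbox{ for a.e. }p,\qquad
\sigma(p,q)\le\ep\,h_{top}\ \hbox{ for a.e. }(p,q).\label{res1}
\end{equation}
Thus the set of positive measure in \cite{BP} becomes a set of full measure, and the strict inequality becomes a uniform gap of any prescribed ratio. By (\ref{surf}), the first inequality is impossible on surfaces when $\ep<1$.

For the two-sphere, let $U$ be any neighbourhood of the equator. Theorem \ref{linear} gives metrics with $h_{top}>0$, arbitrarily $C^\infty$ close to the round metric, such that
\begin{equation}
|n_T(p,q)-T/\pi|\le1\quad\hbox{for all }p\notin U,\ q\ne\pm p\hbox{ and }T>0.\label{res2}
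\end{equation}
This is the estimate satisfied by the round sphere itself, and (\ref{surf}) shows that $U$ cannot be replaced by a null set. Theorem \ref{open} adds that $\sigma_p\le\ep h_{top}$ off $U$ for an open set of metrics. So the conclusion of the main theorem of \cite{BP} holds for nearly round metrics, with any prescribed ratio, on a set of pairs of nearly full measure.

Two cases remain undecided here. We do not know whether (\ref{res1}) can hold for all $\ep>0$ when $n=3$, nor whether it can hold with $\ep=0$ in some dimension.

The paper is arranged as follows. Section 2 contains two elementary criteria for slow growth of $n_T(p,q)$.

In Section 3 we insert a horseshoe into the round geodesic flow near the equator, working among Reeb flows, and then conjugate the result to a Riemannian geodesic flow by the Nash--Moser theorem. This use of Nash--Moser goes back to Guillemin's construction of Zoll surfaces \cite{G}. Recently Clarke \cite{Cl} realized arbitrary near-identity symplectic maps of a disc as return maps of nearly round metrics, and return maps on an annular section are realized in \cite{Be}. We claim no novelty for realization as such. We need a global, time-preserving and antipodally symmetric form of it, and we include a proof.

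Section 4 proves (\ref{res1}). The entropy is carried by a small totally geodesic two-torus, which lies over a degenerate critical point of a warping function. Geodesics can stay near this torus for an arbitrarily long time $\tau$. However, they can only approach it along one curve in the base, and we arrange that they must first spend a time much longer than $\tau$ winding around a neck where the curvature is comparatively small. The only geodesics that escape this delay for unbounded $\tau$ are those that start near the curve. The idea of diluting the growth of Jacobi fields by a long excursion is taken from \cite{BP}. There an invariant torus bounds the time spent near the horseshoe. Here there is no such bound, and the excursion has to lengthen with the stay. For a different way in which entropy can elude a count of orbits in higher dimensions, see \c{C}ineli \cite{Ci}.

\section{\em Two lemmas on the function $n_T(p,q)$}

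For $v\in S_p$, let $\mathcal J_v(t)$ be the normal Jacobi tensor along the geodesic $\gamma_v$ with $\mathcal J_v(0)=0$ and $\mathcal J_v'(0)=\mathrm{Id}$. The area formula for $\exp_p$ gives the identity of Berger and Bott \cite{BB},
\[\int_Mn_T(p,q)\,dq=\int_0^T\!\!\int_{S_p}|\det\mathcal J_v(t)|\,dv\,dt .\]
Consequently
\begin{equation}
\sigma_p\le(n-1)\limsup_{t\to\infty}\frac1t\log\max_{v\in S_p}\|d_v\phi_t\|.\label{der}
\end{equation}

Let $\kappa(x)$ be the largest absolute value of a sectional curvature at $x$. The first lemma is an averaged form of an estimate of Manning \cite{Ma}, which is also used in \cite{BP}.

\begin{Lemma}\label{manning}
Let $\mu>0$. Suppose there is a constant $C$ such that $\int_0^T\kappa(\gamma_v(t))\,dt\le C+\mu^2T$ for all $v\in S_p$ and $T>0$. Then $\sigma_p\le(n-1)\mu$.
\end{Lemma}

\PROOF For a Jacobi field $Y$ along $\gamma_v$, put $y=\mu^2|Y|^2+|Y'|^2$. Then
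\[y'\le2(\mu^2+\kappa)|Y||Y'|\le(\mu+\kappa/\mu)\,y,\]
so $y(T)\le e^{C/\mu+2\mu T}y(0)$. Now apply (\ref{der}).\QED

\begin{Lemma}\label{refocus}
Let $g$ be a metric on $S^2$ that is sufficiently $C^2$ close to the round one. Suppose that $\gamma_v(t+\pi)=-\gamma_v(t)$ for all $v\in S_p$ and all $t$. Then $|n_T(p,q)-T/\pi|\le1$ for all $q\ne\pm p$ and $T>0$.
\end{Lemma}

\PROOF We may assume that the curvature is less than $4$, and that the injectivity radius and the distance from $p$ to $-p$ exceed $\pi/2$. Consider the map $E(v,t)=\gamma_v(t)$ on $S_p\times(0,\pi)$.

A non-zero normal Jacobi field along $\gamma_v$ that vanishes at $0$ also vanishes at $\pi$. Its zeros are more than $\pi/2$ apart, so it has none in between. Hence $E$ is a local diffeomorphism. Both halves of $\gamma_v|_{[0,\pi]}$ are minimizing and are shorter than the distance from $p$ to $-p$, so $E$ omits $\pm p$. Therefore $E$ is a proper local diffeomorphism to $S^2\setminus\{\pm p\}$, that is, a covering. A point very close to $p$ lies on exactly one first half and on no second half. Thus $E$ is a diffeomorphism.

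By the hypothesis, the same holds on $S_p\times(j\pi,(j+1)\pi)$ for every $j\ge0$. So exactly one segment from $p$ to $q$ has its length in $(j\pi,(j+1)\pi)$, and none has length $j\pi$.\QED

\section{\em Examples on the two-sphere}

Let $g_0$ be the round metric, $\Sigma$ its unit tangent bundle and $\alpha_0$ its Liouville form. The flip $\Theta(x,v)=(x,-v)$ and the antipodal map $A(x,v)=(-x,-v)$ act on $\Sigma$. We identify the unit tangent bundle of any other metric with $\Sigma$ by rescaling vectors. The Liouville form of $g_u=e^{2u}g_0$ is then $\alpha_u=e^u\alpha_0$, and its Reeb field $X$ is the geodesic vector field of $g_u$.

We use Hamilton's tame category \cite{H}, and in particular the following two theorems.
\begin{itemize}
\item[(H1)] If $L_u$ is a smooth tame family of invertible linear maps, and $(u,f)\mapsto L_u^{-1}f$ is continuous and satisfies tame estimates, then this map is smooth tame \cite[II.3.1.1]{H}.
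\item[(H2)] A smooth tame map between open subsets of tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses, is locally surjective \cite[III.1.1.3]{H}.
\end{itemize}

Write $|u|_s$ for the $C^s$ norm. Fix $\mathcal U=\{u\in C^\infty(S^2):|u|_2<c\}$, with $c\le 1$ so small that the curvature $K$ of $g_u$ lies in $[1/2,2]$. Let $V$ generate the rotation of the fibres of $\Sigma$; it does not depend on $u$. Put $\Omega_k=\{w\in C^\infty(\Sigma,\mathbb C):Vw=ikw\}$, and let $w_k$ denote the component of $w$ in $\Omega_k$. Thus $\Omega_0$ consists of the functions on $S^2$.

\begin{Lemma}\label{cohom}
Let $u\in\mathcal U$, and let $f\in C^\infty(\Sigma,\R)$ satisfy $f\circ\Theta=f$. Then $f=Xh+w$, where $h$ and $w$ are smooth and real, $h\circ\Theta=-h$ and $w\in\Omega_0$. The pair $(h,w)$ can be chosen linear in $f$ and smooth tame in $(u,f)$.
\end{Lemma}

\PROOF We use the operators $\eta_\pm=\frac12(X\mp i[V,X])$ of Guillemin and Kazhdan \cite{GK}. They satisfy $X=\eta_++\eta_-$ and $\eta_\pm\Omega_k\subset\Omega_{k\pm1}$, and $[\eta_+,\eta_-]=-\frac k2K$ on $\Omega_k$. For the $L^2$ norm $\|\cdot\|$ of the Liouville measure of $g_u$, we have $\eta_+^*=-\eta_-$. Hence
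\begin{equation}
\|\eta_+w\|^2+\tfrac k4\|w\|^2\le\|\eta_-w\|^2\le\|\eta_+w\|^2+k\|w\|^2\qquad(w\in\Omega_k,\ k\ge1).\label{GK}
\end{equation}
In particular, for $k\ge1$ the self-adjoint elliptic operator $\eta_+\eta_-$ on $\Omega_k$ is injective, and so invertible.

Let $\mathcal W$ be the space of smooth functions whose only components have $k=2,4,6,\dots$, and let $\Pi$ be the projection onto it. Since $\Pi$ is bounded in every Sobolev norm, $\mathcal W$ is a tame space. We claim that
\[L_u=\Pi X\eta_-:\mathcal W\to\mathcal W\]
is invertible, with smooth tame inverse. The lemma follows by taking $h=2\,\mathrm{Re}\,(\eta_-L_u^{-1}\Pi f)$ and $w=f-Xh$.

\medskip\noindent{\em Step 1: standard inequalities.}
Let $\|\cdot\|_s$ be fixed Sobolev norms on $\Sigma$, and put $[f]_s=\|f\|_s+|u|_{s+2}\|f\|_0$. Constants may depend on orders of differentiation, but not on $u\in\mathcal U$ or on $k$. The coefficients of $\eta_\pm$ are smooth functions of the $1$-jet of $u$. The interpolation inequalities therefore give, for $0\le j\le s$ and $Y_i\in\{\eta_+,\eta_-,V\}$,
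\begin{equation}
\begin{gathered}
(1+|u|_{j+2})[f]_{s-j}\le C[f]_s,\qquad\|Y_1\cdots Y_sf\|\le C[f]_s,\\
\sup|\eta_+^jK|\le C(1+|u|_{j+2}).
\end{gathered}\label{interp}
\end{equation}
For either sign we also have
\begin{equation}
\|w\|_s\le C\big(\|\eta_\pm^sw\|+\|V^sw\|+(1+|u|_{s+2})\|w\|\big).\label{ell}
\end{equation}
Indeed, the principal parts of $\eta_\pm^s$ and $V^s$ form a uniformly elliptic system with coefficients bounded in $C^1$. The terms of order $s-j$, $j\geq1$, contribute at most
\[C(1+|u|_{j+2})\|w\|_{s-j}\le C\big((1+|u|_{s+2})\|w\|\big)^{j/s}\|w\|_s^{1-j/s},\]
and Young's inequality gives (\ref{ell}).

\medskip\noindent{\em Step 2: a recursion.}
Let $z\in\mathcal W$. In the rest of this proof, put $f=L_uz$ and $h=\eta_-z$. Then
\begin{equation}
\eta_+h_k+\eta_-h_{k+2}=f_{k+1},\qquad k=1,3,5,\dots\label{rec}
\end{equation}
Positive curvature makes this recursion non-expanding as $k$ decreases; compare the bounds for the Beurling transform in non-positive curvature in \cite{PSU}. By (\ref{GK}), $\|z_{k+1}\|\le2\|h_k\|$ and $\|\eta_+z_{k+1}\|\le\|h_k\|$. Pairing (\ref{rec}) with $z_{k+1}$ therefore gives
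\begin{equation}
\|h_k\|\le\|h_{k+2}\|+2\|f_{k+1}\|.\label{r0}
\end{equation}
Directly from (\ref{GK}) and (\ref{rec}),
\begin{equation}
\|\eta_+h_k\|\le\|\eta_+h_{k+2}\|+\|f_{k+1}\|+(k+2)\|h_{k+2}\|.\label{r1}
\end{equation}

Now let $m\ge2$, let $w\in\Omega_l$ with $l\ge1$, and put $y=\eta_+^{m-1}w$. Since $\|y\|^2\le\|\eta_-y\|\,\|\eta_+^{m-2}w\|$ and $\|\eta_+y\|\le\|\eta_-y\|$, the upper bound in (\ref{GK}) yields
\[\|\eta_-y\|\le\|\eta_+^mw\|+(l+m)\|\eta_+^{m-2}w\|.\]
Moreover
\[\eta_+^{m-1}\eta_-w=\eta_-y-\sum_{i=0}^{m-2}\frac{l+i}2\,\eta_+^{m-2-i}(K\eta_+^iw).\]
Apply $\eta_+^{m-1}$ to (\ref{rec}), and use these two facts with $w=h_{k+2}$. We obtain
\begin{equation}
\begin{split}
\|\eta_+^mh_k\|\le{}&\|\eta_+^mh_{k+2}\|+\|\eta_+^{m-1}f_{k+1}\|\\
&+C(k+2)\sum_{j=0}^{m-2}(1+|u|_{j+2})\|\eta_+^{m-2-j}h_{k+2}\|.
\end{split}\label{rm}
\end{equation}

\medskip\noindent{\em Step 3: summation.}
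Put $N_{m,r}=\sum_kk^r\|\eta_+^mh_k\|$. As $h$ is smooth, $\|\eta_+^mh_k\|\to0$ when $k\to\infty$, so we may iterate each of (\ref{r0})--(\ref{rm}) indefinitely. Multiply the results by $k^r$ and sum over $k$, using $\sum_{k<l}k^r\le l^{r+1}$ and $\sum_{l\ge1}l^{r+1}\|w_l\|\le C\|V^{r+2}w\|$. This gives
\begin{gather*}
N_{0,r}\le C[f]_{r+2},\qquad N_{1,r}\le C[f]_{r+2}+N_{0,r+2},\\
N_{m,r}\le C[f]_{m+r+1}+C\sum_{j=0}^{m-2}(1+|u|_{j+2})N_{m-2-j,\,r+2}\qquad(m\ge2).
\end{gather*}
By (\ref{interp}) and induction on $m$, we get $N_{m,r}\le C[f]_{m+r+3}$ for all $m,r\ge0$.

Inequality (\ref{ell}) with the plus sign now gives $[h]_s\le C[f]_{s+3}$. Since $\eta_-^sz=\eta_-^{s-1}h$ and $\|V^sz\|\le CN_{0,s}$, inequality (\ref{ell}) with the minus sign gives
\begin{equation}
\|z\|_s\le C\big(\|f\|_{s+3}+|u|_{s+5}\|f\|_0\big).\label{tame}
\end{equation}
So $L_u$ is injective and has closed range. If $f\in\mathcal W$ has finitely many components, the equations $\eta_+\eta_-z_k=f_k-\eta_-^2z_{k+2}$ can be solved from the top component downwards. Such $f$ are dense, so $L_u$ is onto. Continuity of the inverse follows from (\ref{tame}) and the identity $L_u^{-1}-L_{u'}^{-1}=L_u^{-1}(L_{u'}-L_u)L_{u'}^{-1}$. The claim now follows from (H1).\QED

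Call a $1$-form $\beta$ on $\Sigma$ {\em symmetric} if $\Theta^*\beta=-\beta$ and $A^*\beta=\beta$.

\begin{Lemma}\label{realize}
Every symmetric $1$-form $\beta$ that is sufficiently $C^\infty$ close to $\alpha_0$ equals $\psi^*\alpha_u$, where $u(-x)=u(x)$ and $\psi$ is a diffeomorphism of $\Sigma$ commuting with $A$. We can arrange that $(u,\psi)\to(0,\mathrm{id})$ in the $C^\infty$ topology as $\beta\to\alpha_0$.
\end{Lemma}

\PROOF Fix a metric on $\Sigma$ that is invariant under $\Theta$ and $A$. For a small vector field $Z$, invariant under both maps, put $\psi(v)=\exp_vZ(v)$. For $u\in\mathcal U$ with $u(-x)=u(x)$, set $\mathcal F(u,Z)=\psi^*\alpha_u$. This is a smooth tame map into the symmetric forms. All the spaces involved are tame direct summands of spaces of sections. The derivative is
\[D\mathcal F(\dot u,\dot Z)=\psi^*(\dot u\,\alpha_u+\mathcal L_Y\alpha_u),\qquad\hbox{where }Y\circ\psi=(d\exp)_Z\dot Z .\]

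Given a symmetric form $\dot\beta$, let $\vartheta=(\psi^{-1})^*\dot\beta$. The function $\vartheta(X)$ is invariant under $\Theta$ and $A$. Write it as $Xh+w$ by Lemma \ref{cohom}. Since $A$ preserves $X$ and $\Omega_0$, we can make $h$ and $w$ invariant under $A$ by averaging. The form $\vartheta-w\alpha_u-dh$ vanishes on $X$, so it equals $i_{Y'}d\alpha_u$ for a unique $Y'\in\ker\alpha_u$. Then $Y=hX+Y'$ is invariant under $\Theta$ and $A$, and $w\alpha_u+\mathcal L_Y\alpha_u=\vartheta$.

Taking $\dot u=w$, and $\dot Z$ corresponding to $Y$, defines a smooth tame right inverse of $D\mathcal F$. Apply (H2) on arbitrarily small neighbourhoods of $(0,0)$.\QED

\begin{Theorem}\label{linear}
Let $U$ be an open neighbourhood of the equator. Arbitrarily $C^\infty$ close to $g_0$ there are metrics $g$ with $h_{top}>0$ such that
\[|n_T(p,q)-T/\pi|\le1\quad\hbox{for all }p\notin U,\ q\ne\pm p\hbox{ and }T>0.\]
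\end{Theorem}

\PROOF The round geodesic flow is a free circle action with connection form $\alpha_0$, and $A$ is its time $\pi$ map. So the orbit of the oriented equator has an invariant neighbourhood $\mathcal T=\Delta\times\R/2\pi\mathbb Z$ on which
\[\alpha_0=dt+\tfrac12\varrho^2d\theta .\]
Here $\Delta$ is a closed disc with polar coordinates $(\varrho,\theta)$, and $A$ acts by $t\mapsto t+\pi$. Take $\Delta$ so small that $\mathcal T\cap\Theta\mathcal T=\emptyset$ and all vectors in $\mathcal T$ have their footpoints in $U$. Let $\Delta'$ be a smaller concentric disc, and let $\mathcal T'$ be the corresponding solid torus.

Choose a function $F_0$ on $\Delta$ with the following properties. It vanishes near $\partial\Delta$ and is radial outside $\Delta'$. Its Hamiltonian flow has non-zero twist on some annulus in $\Delta\setminus\Delta'$, and has a saddle with a homoclinic loop in the interior of $\Delta'$. Multiply $F_0$ by a small constant. Then add a small perturbation, $\pi$-periodic in $t$ and supported in the interior of $\Delta'$, that splits the loop transversally. Call the result $F$.

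Define $\beta=\alpha_0+F\,dt$ on $\mathcal T$. Extend $\beta$ to $\Theta\mathcal T$ by $\Theta^*\beta=-\beta$, and by $\alpha_0$ elsewhere. This form is symmetric, and is as close to $\alpha_0$ as we wish. In $\mathcal T$ its Reeb orbits are those of the time-dependent Hamiltonian $F$, up to parametrization. So its Reeb flow has a horseshoe. Outside $\mathcal T\cup\Theta\mathcal T$ it is the round flow.

Take $u$ and $\psi$ from Lemma \ref{realize}, and let $g=g_u$. Then $\psi$ conjugates the Reeb flow of $\beta$ to $\phi_t$, so $h_{top}>0$. If $F$ is small enough, all footpoints of $\psi(\mathcal T\cup\Theta\mathcal T)$ lie in $U$. For $p\notin U$, the time $\pi$ map of the Reeb flow then equals $A$ on $\psi^{-1}S_p$. Since $\psi$ commutes with $A$, we get $\phi_\pi=A$ on $S_p$. The antipodal map is an isometry of $g$, so $\gamma_v(t+\pi)=-\gamma_v(t)$ for $v\in S_p$. Lemma \ref{refocus} completes the proof.\QED

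\begin{Theorem}\label{open}
Let $g$ be one of the metrics just constructed, and let $\ep>0$. For every metric in a $C^\infty$ neighbourhood of $g$, we have $h_{top}>0$ and
\[\sigma(p,q)\le\sigma_p\le\ep\,h_{top}\quad\hbox{for all $p\notin U$ and a.e. $q$.}\]
\end{Theorem}

\PROOF As in \cite{BP}, we use invariant tori as barriers. Pull all flows back by the fixed diffeomorphism $\psi$. The horseshoe persists, so there is $h_0>0$ such that $h_{top}\ge h_0$ near $g$.

Let $W$ be the closure of $\Sigma\setminus(\mathcal T'\cup\Theta\mathcal T')$. On $W\cap\mathcal T$ the Reeb flow of $\beta$ translates $(\theta,t)$ with a velocity that depends only on $\varrho$. The same holds on its image under $\Theta$, and on the rest of $W$ the flow is periodic. So the derivative of the flow grows at most linearly on $W$. Fix $T$ with $\|d\phi_T\|<e^{\ep h_0T}$ on $W$. This inequality persists for nearby metrics.

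For a nearby metric, consider the return map to $\{t=0\}$ on the twist annulus. It is close to an integrable twist map. It has the intersection property, because return maps of Reeb flows are exact symplectic. By Moser's theorem \cite{Mo} it has an essential invariant circle. The orbit of this circle is a torus separating $\mathcal T'$ from $\partial\mathcal T$, and there is a similar torus in $\Theta\mathcal T$. The region between the two tori is invariant, lies in $W$, and contains $\psi^{-1}S_p$ for every $p\notin U$. Iterating the bound on $d\phi_T$ and using (\ref{der}) gives $\sigma_p\le\ep h_0$. Now apply (\ref{BC}).\QED

\section{\em The example in higher dimensions}

Let $n\ge4$ and $m=n-2\ge2$. The construction takes place on the product of a ball in $\R^m$ with the torus $\T^2$. Write points of $\R^m$ as $b=(x,y)\in\R\times\R^{m-1}$. Let $B_a$ be the closed ball of radius $a$ about the origin, and put
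\[\rho=1/20,\qquad\ell=\{(x,0):x\le0\},\qquad b_*=(-\rho,0).\]

We begin with the potential $P_0=x^3+\frac12x|y|^2$. For $m=2$ it is one of the classical integrable cubic potentials, separable in parabolic coordinates; see \cite{RDG}. The equation $\ddot b=-\nabla P_0$ reads
\begin{equation}
\ddot x=-3x^2-\tfrac12|y|^2,\qquad\ddot y=-xy.\label{cubic}
\end{equation}
Differentiation shows that it has the first integrals
\[e=\tfrac12|\dot b|^2+P_0,\qquad\omega=y\wedge\dot y,\qquad
G=x|\dot y|^2-\dot x\langle y,\dot y\rangle-\tfrac12x^2|y|^2-\tfrac18|y|^4 .\]
The parabolic coordinates are $\xi_\pm=(|b|\pm x)/2$. Note that $\ell=\{\xi_+=0\}$. Let $\Xi$ be the paraboloid $\{\xi_-=\rho\}$, which passes through $b_*$. For $b\in\Xi$ near $b_*$, let $\nu(b)$ be the normal to $\Xi$ that has length $\sqrt{-2P_0(b)}$ and positive $x$-component.

\begin{Lemma}\label{slow}
Consider solutions of (\ref{cubic}) that lie in $B_\rho$ for $0\le t\le\tau$. The following statements hold uniformly as $\tau\to\infty$.

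(1) The distance from $b(0)$ to $\ell$ tends to $0$.

(2) If $|b(0)|=\rho$, then at a time $o(1)$ the solution crosses $\Xi$, at a point $b=b_*+o(1)$ and with velocity $\nu(b)+O(\tau^{-3})$.
\end{Lemma}

\PROOF Let $\zeta(t)=\sin^4(\pi t/\tau)$, so that $|\ddot\zeta|\le C\tau^{-2}\zeta^{1/2}$. Since $\ddot x\le-\frac12|b|^2$, two integrations by parts give
\[\frac12\int_0^\tau|b|^2\zeta\le-\int_0^\tau x\ddot\zeta\le C\tau^{-3/2}\Big(\int_0^\tau|b|^2\zeta\Big)^{1/2}.\]
Hence $\int_I|b|^2=O(\tau^{-3})$, where $I$ is the middle third of $[0,\tau]$. So there are times $t'$ and $t''$, in the first and last thirds of $I$, at which $|b|=O(\tau^{-2})$. The mean velocity between them is $O(\tau^{-3})$. Also $\int_I|\ddot b|=O(\tau^{-3})$ by (\ref{cubic}). Therefore $|\dot b(t')|=O(\tau^{-3})$. Evaluating the first integrals at $t'$, we find
\begin{equation}
|e|+|G|+|\omega|^2=O(\tau^{-6}).\label{small}
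\end{equation}

Where $\xi_->0$, let $w$ be the component of $\dot b$ tangent to the level set of $\xi_-$. This level set has the normal $(-2\xi_-,y)$, of squared length $4\xi_-|b|$. Using $x=\xi_+-\xi_-$, $|y|^2=4\xi_+\xi_-$ and $\langle y,\dot y\rangle^2=|y|^2|\dot y|^2-|\omega|^2$, one obtains
\begin{gather*}
|b||w|^2=\xi_+|\dot b|^2-x|\dot y|^2+\dot x\langle y,\dot y\rangle+\frac{|\omega|^2}{4\xi_-},\\
2\xi_+^4=2\xi_+P_0+\tfrac12x^2|y|^2+\tfrac18|y|^4 .
\end{gather*}
The sum of these identities is
\begin{equation}
|b||w|^2+2\xi_+^4=2e\xi_+-G+\frac{|\omega|^2}{4\xi_-}.\label{sep}
\end{equation}

Suppose that $b(0)\to\bar b\ne0$ along a sequence with $\tau\to\infty$. Since $P_0\le e\to0$, we have $x\le0$ at $\bar b$, and so $\xi_-(\bar b)>0$. By (\ref{small}) and (\ref{sep}), $\xi_+(\bar b)=0$ and $w(0)\to0$. This proves (1).

If $|b(0)|=\rho$, it follows that $b(0)\to b_*$. Since $e\to0$, $w(0)\to0$ and $\dot b(0)$ does not point out of $B_\rho$, we also have $\dot b(0)\to\nu(b_*)$. This vector is transverse to $\Xi$, which gives the crossing. At the crossing, (\ref{small}) and (\ref{sep}) give $|w|=O(\tau^{-3})$. The normal component of $\dot b$ there has length $(2e-2P_0-|w|^2)^{1/2}=|\nu(b)|+O(\tau^{-6})$.\QED

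Next we extend $1+P_0$ to a potential for which all the trajectories with data $(b,\nu(b))$ come in with the same Clairaut constant. Let $b_0=(1,0)$, and let $b_1=(0,y_1)$ with $|y_1|=1$. Put
\[s=|b-b_0|,\qquad r=|b-b_1|,\qquad D=\{r\le4\}.\]
The set $\{s\le2\}$ lies in the interior of $D$. We write $\partial_s$ for the radial derivative about $b_0$.

\begin{Lemma}\label{pot}
For each $0<\delta<1/4$ there is a smooth positive function $P$ on $\R^m\setminus\{b_0\}$ with the following properties.

(1) $P=1+P_0$ on $B_{2\rho}$, and $P=\delta$ for $s\ge2$.

(2) $\partial_sP<0$ on $\{0<s<2\}$, except at the origin.

(3) For the equation $\ddot b=-\nabla P$, the backward trajectory with data $(b_*,\nu(b_*))$ runs out along $\ell$. For all $b\in\Xi$ near $b_*$, the backward trajectory with data $(b,\nu(b))$ leaves $D$ along a straight line at distance exactly $1$ from $b_1$.
\end{Lemma}

\PROOF On $B_{3\rho}\setminus\{0\}$ we have
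\[-s\,\partial_sP_0=3x^2+\tfrac12|y|^2-3P_0\ge\tfrac12|b|^2-3|b|^3>0 .\]
A ray from $b_0$ meets $B_{3\rho}$ in at most one interval, on which $1+P_0$ is decreasing and exceeds $\delta$. So (1) and (2) can be satisfied on a thin cone about each ray. Patch these choices by a partition of unity in the angular variable, and average over the orthogonal group of the variable $y$. Then (1) and (2) hold, and the $x$-axis is invariant. The trajectory with data $(b_*,\nu(b_*))$ has energy $1$, and by (2) it goes backwards to infinity along $\ell$.

Consider two germs of invariant Lagrangian submanifolds along this orbit, both in the energy level $1$. The first, $\Lambda$, is the flow-out of the isotropic manifold $\{(b,\nu(b)):b\in\Xi\hbox{ near }b_*\}$. For the second, note that the lines at distance $1$ from $b_1$ form a hypersurface in the symplectic manifold of oriented lines, and that the $x$-axis is one of them. By Darboux's theorem, this hypersurface contains a Lagrangian germ through the $x$-axis. Let $\Lambda'$ consist of the trajectories of energy $1$ that come in from $x=-\infty$ along the lines of this germ.

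Along an orbit of a mechanical system, an invariant family of Lagrangian subspaces is transverse to the vertical except at isolated times. So there is a segment $I\subset\ell\cap\{-1/2<x<-1/4\}$ near which $\Lambda$ and $\Lambda'$ are the graphs of gradients $\nabla S$ and $\nabla S'$. Both functions solve $\frac12|\nabla S|^2+P=1$. On $I$ their gradients agree and are tangent to $\ell$. After adding a constant, we have $S-S'=O(|y|^2)$.

Let $\chi(x)$ equal $0$ near the left end of $I$ and $1$ near the right end. Put
\[\tilde S=S'+\chi(x)(S-S'),\qquad P_1=1-\tfrac12|\nabla\tilde S|^2-P .\]
Then $P_1=O(|y|^2)$, and $P_1$ vanishes for $x$ near the ends of $I$. Let $\chi_1$ be a bump function equal to $1$ near $0$, and add $\chi_1(y/a)P_1$ to $P$. This term has $C^1$ norm $O(a)$, so (1) and (2) survive for small $a$. The motion along $\ell$ is unchanged. Near $I$, the function $\tilde S$ solves the Hamilton--Jacobi equation of the new potential, so the graph of $\nabla\tilde S$ is invariant. Hence backward trajectories close to the axis that start in $\Lambda$ continue in $\Lambda'$. This is (3).\QED

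We now define the metric. It depends on three parameters, $\delta$, $d\ge1$ and $0<\lambda<1$, which will be chosen in this order.

\medskip\noindent{\em The fibres.}
Fix a metric $g_N$ on $\T^2$ whose geodesic flow has entropy $h_N>0$. Such metrics exist on every closed manifold of dimension at least two \cite{Co}. After rescaling, we may assume that its curvature has absolute value at most $1$. Fix also a flat metric $g_E$ on $\T^2$. Using stars for dual metrics, define a metric $g_b$ on $\T^2$, for each $b\in\R^m$, by
\[g_b^*=\chi_2(s)P(b)\,g_N^*+Q(s)\,g_E^* .\]
Here $\chi_2\ge0$ vanishes for $s\le1/4$ and equals $1$ for $s\ge1/3$. The function $Q$ is non-increasing, constant near $0$, and zero for $s\ge1/2$. We take $Q'$ so negative on $[1/4,1/3]$ that
\begin{equation}
\partial_sg_b^*\le0\ \hbox{ everywhere},\qquad\partial_sg_b^*<0\ \hbox{ if }1/4\le s<2\hbox{ and }b\ne0.\label{mono}
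\end{equation}
Choose $s_1\in(3/2,2)$ such that $P\le2\delta$ for $s\ge s_1$, and let $R=\{1/4\le s\le s_1\}$. For $b\notin R$, the metric $g_b$ is either flat or equal to $g_N/P$ with $P\le2\delta$. So its curvature satisfies
\begin{equation}
|K(g_b)|\le2\delta\qquad(b\notin R).\label{fib}
\end{equation}

\medskip\noindent{\em The base.}
On $\{r\le9\}$, use polar coordinates about $b_1$ and put
\[g_B=a(r)^2dr^2+\varphi(r)^2g_{S^{m-1}} .\]
The function $\varphi$ is fixed once and for all and is positive for $r>0$. It satisfies $\varphi(r)=r$ for $r\le6$, $\varphi>1$ on $[6,7)$, and
\[\varphi(r)=1+(7-r)^6\quad\hbox{near }r=7 .\]
The function $a\ge1$ equals $1$ for $r\le9/2$ and equals $d$ for $r\ge5$. Thus $g_B$ is Euclidean on $D$. A unit speed geodesic of $g_B$ satisfies
\begin{equation}
a^2\dot r^2=1-c^2/\varphi^2,\label{clairaut}
\end{equation}
where $c\ge0$ is its Clairaut constant. For a geodesic that meets $D$, this constant is the distance from $b_1$ to the corresponding straight line.

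Let $\Gamma$ be the segment $\ell\cap D$, together with the geodesic ray of $g_B$ that continues it outwards. It has $c=1$, so outside $D$ the function $r$ increases along it and tends to $7$.

\medskip\noindent{\em The metric on $M$.}
The standard torus in $\R^3\subset\R^n$ has trivial normal bundle, so $\{r\le9\}\times\T^2$ embeds in a chart of $M$. On this set put
\[g=g_B+\lambda^{2\chi_3(r)}g_b,\]
where $0\le\chi_3\le1$, $\chi_3=1$ for $r\le7$, and $\chi_3=0$ for $r\ge8$. Extend $g$ to the rest of $M$ independently of $\lambda$. Since $m\ge2$, the set
\[Z=\Gamma\times\T^2\]
has measure zero in $M$.

Let $b(t)$ be the base component of a unit speed geodesic of $g$, and let $\lambda\,\mathfrak p(t)\in T^*\T^2$ be its momentum along the fibre. Over $D$, Hamilton's equations give
\begin{equation}
\ddot b=-\tfrac12(\nabla_bg_b^*)(\mathfrak p,\mathfrak p),\qquad|\dot b|^2+g_b^*(\mathfrak p,\mathfrak p)=1.\label{ham}
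\end{equation}
Over $D\cap\{s\ge1/2\}$ the metric is a warped product. There $J^2=\frac12g_N^*(\mathfrak p,\mathfrak p)$ is constant, and
\begin{equation}
\ddot b=-J^2\nabla P,\qquad|\dot b|^2+2J^2P=1.\label{warp}
\end{equation}
Over $\{s\ge2,\ r\le7\}$ the metric is a Riemannian product, so there $b(t)$ is a geodesic of $g_B$ with speed at most $1$.

From now on, $C$ denotes positive constants that may depend on $\delta$, but {\bf not} on $d$, on $\lambda$ or on the geodesic.

\begin{Lemma}\label{visit}
Suppose that $b(t)\in D$ for all $t$ in a compact interval $I$. Let $\tau\ge0$ be the greatest length of a subinterval on which $b(t)\in B_\rho$. Then $b(t)$ spends time at most $C(1+\tau)$ in $R$ during $I$.
\end{Lemma}

\PROOF By (\ref{ham}),
\[\frac{d^2}{dt^2}\,\frac{s^2}2=|\dot b|^2-\frac s2\,(\partial_sg_b^*)(\mathfrak p,\mathfrak p).\]
By (\ref{mono}) and compactness, this is non-negative on $D$ and at least $1/C$ on $R\setminus B_{\rho/2}$. The first derivative of $s^2/2$ is bounded on $D$. Hence the time spent in $R\setminus B_{\rho/2}$ is at most $C$.

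Now consider a maximal subinterval on which $b(t)\in B_\rho$ and during which $b(t)$ meets $B_{\rho/2}$. Unless it is all of $I$, it includes a time at least $\rho/2$ spent in $B_\rho\setminus B_{\rho/2}\subset R$. So there are at most $C$ such subintervals, and each has length at most $\tau$.\QED

The next lemma is the key step.

\begin{Lemma}\label{delay}
There is a constant $C_0$, independent of $d$ and $\lambda$, with the following property. For each $p\in M\setminus Z$ there is $C_p$ such that, for all $T>0$, every unit speed geodesic $\gamma$ from $p$ spends time at most $C_p+C_0T/d$ in $R\times\T^2$ during $[0,T]$.
\end{Lemma}

\PROOF Call a component of $\{t\in[0,T]:\gamma(t)\in D\times\T^2\}$ a {\em visit}. Along a non-constant geodesic of $g_B$, the function $r$ has no local maximum in $\{4\le r\le6\}$, because $\varphi'>0$ there. So between two visits $\gamma$ crosses $\{5\le r\le6\}$, which takes time at least $d$.

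For a given visit, let $\tau$ be the length of its longest stay in $B_\rho$. Let $E$ be the length of the gap that precedes the visit, measured from time $0$ in the case of the first visit. We shall prove that
\begin{equation}
\hbox{either }\ 1+\tau\le CE/d,\quad\hbox{or the visit is the first one and }\tau\le C_p',\label{dich}
\end{equation}
where $C_p'$ does not depend on $\gamma$ or $T$. The gaps are disjoint subintervals of $[0,T]$, so the lemma follows from (\ref{dich}) and Lemma \ref{visit} by summing over the visits.

Since $E\ge d$ for every visit but the first, we may assume that $\tau$ exceeds a large constant independent of $d$ and $\lambda$. If $J\ge0$ is small, then (\ref{warp}) shows that $b(t)$ moves through $B_\rho$ with speed close to $1$ and small acceleration, and so leaves within time $1$. Hence $J\ge1/C$ during the long stay. After time is rescaled by the factor $J$, the stay is a solution of (\ref{cubic}) that lasts at least $\tau/C$.

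Suppose first that the stay begins at time $0$. The base point of $p$ is not on $\ell$, so Lemma \ref{slow}(1) bounds $\tau$ in terms of $p$.

Otherwise the stay begins on $\partial B_\rho$. Follow $\gamma$ backwards from that moment, allowing negative times. By Lemma \ref{slow}(2), the rescaled trajectory passes within $O(\tau^{-3})$ of one of the initial conditions in Lemma \ref{pot}(3). That initial condition tends to $(b_*,\nu(b_*))$ as $\tau\to\infty$. By smooth dependence on initial conditions, the backward path stays close to $\ell$ until it leaves $D$, and it leaves with a Clairaut constant $c$ satisfying
\[|c-1|\le\vartheta,\qquad\hbox{where }\vartheta=C\tau^{-3}.\]
Only the potential $P$ enters this estimate, so the constant is independent of $d$ and $\lambda$.

As $\tau$ is large, the set $\{r\in[4,7]:\varphi(r)\le1+3\vartheta\}$ lies in the range where $\varphi=1+(7-r)^6$. By (\ref{clairaut}), once the backward path has left $D$, the function $r$ increases along it until it has crossed the shell
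\[2\vartheta\le(7-r)^6\le3\vartheta,\qquad r<7 .\]
This shell has width $(3^{1/6}-2^{1/6})\,\vartheta^{1/6}d$ in the metric $g_B$. By (\ref{clairaut}), the radial speed in it is at most $C\vartheta^{1/2}$. So the crossing takes time at least
\[\vartheta^{-1/3}d/C\ \ge\ \tau d/C .\]
If the whole crossing occurs at non-negative times, it lies in the gap before the visit, and we have the first alternative of (\ref{dich}).

If not, the visit is the first one, and the base point of $p$ lies on the part of the backward path that we have just followed. In particular $r(p)<7$, and this point lies on the portion of the path where $r\le\max(4,r(p))$. As $\tau\to\infty$, that portion converges uniformly to a compact arc of $\Gamma$. Since $p\notin Z$, this bounds $\tau$ independently of $\gamma$ and $T$.\QED

\begin{Theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $n\ge4$, and let $\ep>0$. There are a $C^\infty$ metric on $M$ with $h_{top}>0$ and a set $Z\subset M$ of measure zero such that, for every $p\notin Z$ and a.e. $q\in M$,
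\[\limsup_{T\to\infty}\frac1T\log n_T(p,q)\le\limsup_{T\to\infty}\frac1T\log\int_Mn_T(p,q')\,dq'\le\ep\,h_{top}.\]
\end{Theorem}

\PROOF Choose $\delta<1/4$ with $2(n-1)\sqrt\delta\le\ep h_N$, and construct $P$ and the metrics $g_b$. This determines $C_0$, and also $K_0=1+\max|K(g_b)|$. Then fix $d\ge\max(1,K_0C_0/\delta)$.

We estimate the curvature of $g$ as $\lambda\to0$. Over $\{r\le7\}$ we have $\lambda^{-2}g=\lambda^{-2}g_B+g_b$. In base coordinates centred at $b$ and magnified by $1/\lambda$, this metric converges in $C^2$ to the product of a Euclidean space with $(\T^2,g_b)$, uniformly in $b$. Hence $\lambda^2\kappa\le|K(g_b)|+o(1)$ there.

Over $\{7\le r\le9\}$ the metric is the warped product $g_B+f^2g_N/\delta$, with $f=\lambda^{\chi_3}\ge\lambda$. Both $|\nabla f|^2/f^2$ and $|\nabla^2f|/f$ are $O(\log^2\lambda)$. Hence $\kappa\le\delta\lambda^{-2}+O(\log^2\lambda)$ there. On the rest of $M$, the function $\kappa$ does not depend on $\lambda$.

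In view of (\ref{fib}), we can therefore fix $\lambda$ so small that
\[\kappa\le K_0\lambda^{-2}\ \hbox{ on }R\times\T^2,\qquad\kappa\le3\delta\lambda^{-2}\ \hbox{ elsewhere.}\]
By Lemma \ref{delay}, every geodesic from a point $p\notin Z$ satisfies
\[\int_0^T\kappa(\gamma(t))\,dt\le\lambda^{-2}\Big(3\delta T+K_0C_p+\frac{K_0C_0}d\,T\Big)\le\frac{K_0C_p}{\lambda^2}+\frac{4\delta}{\lambda^2}\,T .\]
Lemma \ref{manning} now gives
\[\sigma_p\le\frac{2(n-1)\sqrt\delta}\lambda\le\frac{\ep h_N}\lambda .\]

On the other hand, $P(0)=1$ and $\nabla P(0)=0$. So the torus $\{0\}\times\T^2$ is totally geodesic, with induced metric $\lambda^2g_N$. Therefore $h_{top}\ge h_N/\lambda>0$, and $\sigma_p\le\ep h_{top}$ for all $p\notin Z$. The remaining inequality is (\ref{BC}).\QED

\begin{thebibliography}{99}

\bibitem{BB} M. Berger and R. Bott, {\em Sur les vari\'et\'es \`a courbure strictement positive}, Topology {\bf 1} (1962), 301--311.

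\bibitem{BP} K. Burns and G.P. Paternain, {\em Counting geodesics on a Riemannian manifold and topological entropy of geodesic flows}, Ergodic Theory Dynam. Systems {\bf 17} (1997), 1043--1059. Numbering as in arXiv:math/9610223.

\bibitem{Ci} E. \c{C}ineli, {\em A generalized pseudo-rotation with positive topological entropy}, arXiv:2310.14761.

\bibitem{Cl} A. Clarke, {\em On the richness of dynamics of geodesic flows on nearly round spheres}, arXiv:2612.33427.

\bibitem{Co} G. Contreras, {\em Geodesic flows with positive topological entropy, twist maps and hyperbolicity}, Ann. of Math. {\bf 172} (2010), 761--808.

\bibitem{G} V. Guillemin, {\em The Radon transform on Zoll surfaces}, Adv. Math. {\bf 22} (1976), 85--119.

\bibitem{GK} V. Guillemin and D. Kazhdan, {\em Some inverse spectral results for negatively curved 2-manifolds}, Topology {\bf 19} (1980), 301--312.

\bibitem{H} R.S. Hamilton, {\em The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. {\bf 7} (1982), 65--222.

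\bibitem{M} R. Ma\~n\'e, {\em On the topological entropy of geodesic flows}, J. Differential Geom. {\bf 45} (1997), 74--93.

\bibitem{Ma} A. Manning, {\em More topological entropy for geodesic flows}, Lecture Notes in Math. {\bf 898}, Springer, 1981, 243--249.

\bibitem{Mo} J. Moser, {\em On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{PSU} G.P. Paternain, M. Salo and G. Uhlmann, {\em Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. {\bf 363} (2015), 305--362.

\bibitem{RDG} A. Ramani, B. Dorizzi and B. Grammaticos, {\em Painlev\'e conjecture revisited}, Phys. Rev. Lett. {\bf 49} (1982), 1539--1541.

\bibitem{Be} {\em A Bernoulli geodesic flow on a positively curved two-sphere}, preprint, arXiv:2612.22949.

\end{thebibliography}
\end{document}
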